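\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tl}{\widetilde\lambda}
\newcommand{\hE}{\widehat{\mathcal E}}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
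\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Heights and the exceptional locus in the\\ perfect compactification of $A_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a simpler proof of the main theorem of Shepherd-Barron's paper \cite{SB2}. That theorem concerns the class $L_g=12H_g-D_g$ on the perfect compactification of $A_g$, which was shown to be nef in \cite{SB1}. It says that the exceptional locus of $L_g$ is the closure of the locus of abelian varieties with an elliptic factor, and that in many cases $L_g$ contracts this locus.

The proof in \cite{SB2} begins with projective models of abelian varieties and their rank $1$ degenerations, and needs a separate construction in characteristic $2$. It reaches the deeper boundary by moving cycles under torus actions and describing the closures of strata up to codimension $2$. The exceptional locus then comes out of an induction on $g$ that uses Keel's theorem at each step. We replace all of this by one inequality: there is an $\eta>0$ such that
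$$L_g.C\ \ge\ \eta\, H_g.C$$
for every curve $C$ not contained in the expected locus. Its proof is the same for all strata and all characteristics, involves no induction, and shows along the way that $L_g$ is nef. The idea is that a curve in the boundary is an abelian variety $B$ over a function field together with some rational points. A lemma on quadratic forms bounds $L_g.C$ from below by a contribution from each factor of $B$ plus the N\'eron--Tate heights of these points.

Several ingredients are borrowed. That $-D_g$ restricts on a stratum to the polarization given by a perfect form is central to \cite{SB1,SB2}. Modular forms of slope close to $12$ that do not vanish at a given point were made from theta constants by Weissauer \cite{We} and applied to nefness by Hulek \cite{Hu}; related height formulae are in \cite{dJS,BBHJ}. We push the slope below $12$ by counting torsion points with a device of Boxall \cite{Bo}. As in \cite{SB1,SB2}, semi-ampleness is deduced at the end from Keel's theorem or the base point free theorem.

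Our notation is that of \cite{SB2}. Thus $\sA_g^P$ is the perfect compactification of the stack $\sA_g$ of principally polarized abelian varieties (ppavs) of dimension $g$, and $A_g^P$ is its coarse space. The Hodge line bundle $H_g$ and the reduced boundary $D_g$ of the stack give $\Q$-Cartier classes on $A_g^P$. The class $H_g$ is nef, and $aH_g-D_g$ is ample for $a\gg0$ \cite[Ch.~V]{FC}. The discriminant trivializes $L_1$ on $A_1^P=\mathbb P^1$. We write $A^P_{1,g-1}$ for the image of the product morphism $A_1^P\times A_{g-1}^P\to A_g^P$, and $R_1$ for the ray spanned by the image $C_1$ of $A_1^P\times\{\mathrm{point}\}$. For a nef class $L$, the locus $\Exc(L)$ is the union of the subvarieties $Z$ with $L^{\dim Z}.Z=0$.

\begin{theorem}[= Theorem \ref{main} and Proposition \ref{separable}]\label{intro}
Let $g\ge2$ and let $k$ be a field.
\begin{enumerate}
\item $L_g$ is nef and $\Exc(L_g)=A^P_{1,g-1}$.
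\item If $\ch k>0$, or if $\ch k=0$ and $g\le11$, then $L_g$ is semi-ample. Its sufficiently divisible multiples define a birational morphism $\phi_g:A_g^P\to V_g$ onto a normal projective variety, and $\phi_g$ is the contraction of $R_1$.
\item In these cases let $W$ be the normalization of $\phi_g(\Exc(L_g))$. Then $\phi_g$ induces a finite universal homeomorphism $\nu:V_{g-1}\to W$, where $V_1$ is a point. Moreover $W\cong V_{g-1}$, unless $\ch k=2$ and $g\ge3$, in which case $W\not\cong V_{g-1}$.
\end{enumerate}
\end{theorem}

This differs from the statement in \cite{SB2} in one respect: there $W\cong V_{g-1}$ is asserted in characteristic $2$ as well. The argument given there identifies $V_{g-1}$ with a Stein factorization, but does not address whether $\nu$ is birational. Sections \ref{theta}--\ref{contraction} recover everything that argument gives, and prove the whole theorem in characteristic zero. Section \ref{inseparability} is a supplement that computes the degree of $\nu$ in positive characteristic; it proves the isomorphism where it holds and disproves it in the remaining case.

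All these objects are defined over the prime field and commute with field extension, so we take $k$ to be algebraically closed.

\section{Theta constants and torsion points}\label{theta}

Over an algebraically closed field a ppav is uniquely a product of indecomposable ones, and it is indecomposable exactly when its theta divisor is integral. In this section $h\ge2$.

\begin{lemma}\label{count}
Let $\Theta$ be a theta divisor on an indecomposable ppav $B$ of dimension $h$ over $\overline\F_p$, and let $\ell\ne p$ be an odd prime. As $M$ runs over the powers of $\ell$, the number of points of $\Theta\cap B[M]$ is $O(M^{2h-4})$.
\end{lemma}

\begin{proof}
Choose a finite field $\F$ over which $B$, $\Theta$ and the points of $B[\ell]$ are defined, and let $\pi$ be its Frobenius. Any power $\rho$ of $\pi$ is congruent to $1$ modulo $\ell$ on the Tate module, so $\rho^\ell-1$ is a unit times $\ell(\rho-1)$. Hence, if $x\in B[\ell^\infty]$ and $\pi x\ne x$, then some power of $\pi$ moves $x$ by a point of order exactly $\ell$. So $\Theta\cap B[\ell^\infty]$ lies in the union of $\Theta(\F)$ and the sets $\Theta\cap(\Theta-a)$ with $0\ne a\in B[\ell]$. This union has dimension at most $h-2$, since $\Theta$ is integral and no non-zero translation preserves it.

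Embed $B$ by a symmetric line bundle, and let $Z$ be any subvariety, of dimension $d$. Then $d$ general hyperplanes through $0$ meet $[M]Z$ in a finite set. Their inverse images under $[M]$ cut out at most $M^{2d}\deg Z$ points on $Z$, and these include $Z\cap B[M]$.
\end{proof}

\begin{proposition}\label{slope}
There is an $\eps>0$, depending only on $h$, such that the stable base locus of $(12-\eps)H_h-D_h$ contains no indecomposable ppav.
\end{proposition}

\begin{proof}
Work over $\Z$. The slope of a modular form is its weight divided by its order along $D_h$. It can be computed over $\C$, as $\sA_h^P$ is normal and $D_h$ is flat over $\Z$. It is enough to find, for each indecomposable $B$ over each $\overline\F_p$, a form $f$ over $\Z$ of slope less than $12$ with $f(B)\ne0$. Indeed, the open sets $\{f\ne0\}$ then cover the constructible set of indecomposable points of $\sA_h$, and finitely many of them suffice.

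Take $M$ as in Lemma \ref{count} and put $N=2M$. The pairs $(\Theta,x)$ consisting of a symmetric theta divisor and an $M$-torsion point form a finite flat cover $\sT\to\sA_h$ of degree $N^{2h}$. Moret-Bailly's key formula \cite{MB1,MB2} says that $0^*\sO(8\Theta)\cong H_h^{\otimes4}$, and the theorem of the cube gives $x^*\sO(M^2\Theta)\cong0^*\sO(M^2\Theta)$. So the canonical section of $\sO(2N^2\Theta)$, evaluated at $x$, is a section $s$ of $H_h^{\otimes N^2}$ on $\sT$.

Suppose that $s$ vanishes at $r$ points of the fibre over $B$, counted with their multiplicities in the fibre. By Lemma \ref{count} we can take $M$ so large that $r<N^{2h-2}$. Put $i=N^{2h}-r$ and let $f$ be the $i$th elementary symmetric function of the values of $s$ on the fibres, that is, a coefficient of the characteristic polynomial of $s$ up to sign. It is a form over $\Z$ of weight $iN^2$. At $B$ exactly one of its terms is non-zero, so $f(B)\ne0$.

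Over $\C$ the units on each component of $\sT$ are constant, by Koecher's principle. So the values of $s$ are constant multiples of the $2N^2$th powers of the theta constants
$$\sum_{n\in a+\Z^h}\exp\big(\pi\sqrt{-1}\,({}^tn\tau n+2\,{}^tnb)\big),\qquad a,b\in(\tfrac1N\Z/\Z)^h.$$
This series has order at least $\frac12\|a_h\|^2$ along $D_h$, where $\|\cdot\|$ is the distance to $\Z$. Since $N$ is even, the mean of $\|a_h\|^2$ is $\frac1{12}+\frac1{6N^2}$, and its maximum is $\frac14$. Therefore
$$\frac{\ord_{D_h}f}{N^2}\ \ge\ \frac{N^{2h}}{12}+\frac{N^{2h-2}}6-\frac r4\ =\ \frac i{12}+\frac{N^{2h-2}-r}6\ >\ \frac i{12},$$
and $f$ has slope less than $12$.
\end{proof}

\section{The degree of the perfect boundary on a curve}\label{boundary}

Let $\Lambda$ be a lattice. A quadratic form $q$ on $\Lambda_\R^\vee$ pairs with a quadratic form $Q$ on $\Lambda_\R$ by the rule $\langle\lambda^2,Q\rangle=Q(\lambda)=Q(\lambda,\lambda)$; the pairing is non-negative when both are positive semi-definite. Let $\sR(\Lambda)$ be the set of $q$ with $q(v)\ge1$ for all non-zero $v\in\Lambda^\vee$; such forms are positive definite. The \emph{perfect cones} are the cones $\sigma(q)=\sum_{q(v)=1}\R_{\ge0}v^2$ for $q\in\sR(\Lambda)$. By Voronoi's theorem they form an admissible decomposition of the cone of semi-definite forms with rational radical \cite{AMRT}. On this cone put
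$$\mu(Q)=\min_{q\in\sR(\Lambda)}\langle q,Q\rangle .$$
If $Q\in\sigma(q)$ then $q$ attains the minimum. So $\mu$ is linear on each perfect cone and equals $1$ on the primitive generators $v^2$ of the rays; that is, it is the support function of $D_g$.

If $q_i\in\sR(\Lambda_i)$ then $q_1+q_2\in\sR(\Lambda_1\oplus\Lambda_2)$ and $\sigma(q_1+q_2)=\sigma(q_1)+\sigma(q_2)$. So $\mu$ is additive on orthogonal sums, and taking products extends to a morphism $A_a^P\times A_b^P\to A_{a+b}^P$. Under it each of $H$, $D$ and $L$ pulls back to the sum of the corresponding classes on the factors.

The next lemma is the heart of the proof.

\begin{lemma}\label{forms}
Let $0\to\Lambda'\to\tL\to\Lambda\to0$ be an exact sequence of lattices and $Q$ a positive definite form on $\tL$. Identify $\Lambda_\R$ with the orthogonal complement of $\Lambda'$, and let $Q'$ and $Q''$ be the restrictions of $Q$ to $\Lambda'$ and $\Lambda$. Let $q\in\sR(\Lambda)$.
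\begin{enumerate}
\item $\mu(Q)\le\mu(Q')+\langle q,Q''\rangle$.
\item Suppose that $\Lambda'=\Z e\perp\Lambda_1$, that $\tl\in\tL$ lifts $\lambda\in\Lambda$, and that $q\ge\eps\lambda^2$ with $0<\eps\le1$. Put $\alpha=Q(e,\tl)/Q(e)$. Then
$$\mu(Q)\le\mu(Q')+\langle q,Q''\rangle-\eps\,\alpha(1-\alpha)Q(e).$$
\end{enumerate}
\end{lemma}

\begin{proof}
We regard elements of $\tL_\R$ as linear functions of $v\in\tL^\vee$. In each case we exhibit a form in $\sR(\tL)$ whose pairing with $Q$ is the right hand side.

(1) Take $q'+q$, where $q'\in\sR(\Lambda')$ computes $\mu(Q')$. If $v$ is non-zero on $\Lambda'$ then $q'(v)\ge1$. Otherwise $v\in\Lambda^\vee$, and $q(v)\ge1$ unless $v=0$.

(2) Let $q_1\in\sR(\Lambda_1)$ compute $\mu(Q|_{\Lambda_1})$, put $x=\alpha e+\lambda$, and take
$$\widetilde q=e^2+q_1+(q-\eps\lambda^2)+\eps\,x(x-e).$$
Its pairing with $Q$ is as required, since $Q(x,x-e)=Q''(\lambda)-\alpha(1-\alpha)Q(e)$. Let $v\ne0$. If $e(v)=0$ then $\widetilde q(v)=(q_1+q)(v)\ge1$ as in (1). Since $e^2+\eps x(x-e)\ge\frac34e^2$, we also have $\widetilde q(v)\ge1$ if $|e(v)|\ge2$ or if $v$ is non-zero on $\Lambda_1$. In the remaining case $e(v)=\pm1$ and $x(v)=\tl(v)$ is an integer. Then $x(x-e)\ge0$ at $v$, and again $\widetilde q(v)\ge1$.
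\end{proof}

We now recall how $\sA_g^P$ is built \cite[Chs.~III, IV]{FC}; see \cite[\S1]{SB1} for cones that are not basic. A \emph{datum} $(\Lambda,B,c,\tau)$ over a normal domain $R$ consists of a lattice $\Lambda$, a principally polarized abelian scheme $B/R$ of dimension $g-\operatorname{rank}\Lambda$, a homomorphism $c:\Lambda\to B(R)$, and a symmetric bimultiplicative trivialization $\tau$ of $(c\times c)^*\sP^{-1}$ over the fraction field. Here $\sP$ is the Poincar\'e bundle. For an integral symmetric bilinear form $Q$ and a scalar $t\ne0$ we can replace $\tau$ by $t^Q\tau$. We use three standard facts.

\medskip\noindent\textbf{(A)} A geometric point of $A_g^P$ is an isomorphism class of quintuples $(\Lambda,B,c,\tau,\sigma)$: a datum over the field, and a perfect cone $\sigma$ containing a definite form. Here $\tau$ is taken modulo the torus whose cocharacters are the integral forms in the span of $\sigma$. If $Q_0$ is an integral form in the relative interior of $\sigma$, then Mumford's construction applied to $t^{Q_0}\tau$ gives a formal arc, with parameter $t$, centred at this point. Products correspond to direct sums.

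\medskip\noindent\textbf{(B)} Take a datum over $k[[u,t]]$ in which $\tau$ is $u^{Q_1}t^{Q_0}$ times a trivialization defined over the whole ring. If $Q_0$ and $Q_1$ lie in one perfect cone and their sum is definite, then Mumford's construction gives a morphism $\Spec k[[u,t]]\to\sA_g^P$, and $D_g$ pulls back to the divisor of $u^{\mu(Q_1)}t^{\mu(Q_0)}$.

\medskip\noindent\textbf{(C)} A datum over the field $k((u))$ is a polarized $1$-motive $[\Lambda\to G]$, where $G$ is an extension of $B$ by a torus. Let $B$ be semistable, with uniformization $B=\widetilde B/\Lambda'$, and let $B_0$ be the abelian quotient of $\widetilde B$. Pulling $G$ back to $\widetilde B$ and taking the inverse image of $\Lambda$ gives a datum $(\tL,B_0,\widetilde c,\widetilde\tau)$ over $k[[u]]$ with $\tL/\Lambda'=\Lambda$ \cite[\S4]{Ra}. The form $Q=\ord_u\widetilde\tau$ restricts on $\Lambda'$ to the positive definite monodromy form of $B$. The component of the N\'eron model met by $c(\lambda)$ is the class of $Q(\tl,\cdot)$ in $(\Lambda')^\vee/\Lambda'$, for any lift $\tl$. Finally, Mumford's quotient by $\tL$ can be formed in two steps, first by $\Lambda'$ and then by $\Lambda$ (\cite[Ch.~III]{FC}, \cite[\S4.5]{La}). So, if $Q$ is positive definite and $Q_0$ is a positive definite form on $\Lambda$, the family over $k[[u,t]]$ given by $t^{Q_0}\widetilde\tau$ becomes, over $k((u))[[t]]$, the family given by $t^{Q_0}\tau$.

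\medskip
Let $C$ be a smooth projective curve, mapped to $A_g^P$ by a quintuple $(\Lambda,B,c,\tau,\sigma)$ over $k(C)$ with $B$ semistable of dimension $h$. Write $\hgt(B)$ and $\delta(B)$ for the degrees of $H_h$ and $D_h$ under the map $C\to A_h^P$ defined by $B$. Let $\hat h$ be the N\'eron--Tate height on $B(k(C))$ for twice the principal polarization. It is a positive semi-definite quadratic form. All three are additive over the factors of $B$.

At each $w\in C$, (C) gives a form $Q_w$ on an extension of $\Lambda$ by a lattice $\Lambda'_w$, and $Q_w=0$ for almost all $w$. As $Q_w$ is definite on $\Lambda'_w$, the forms $Q'_w$ and $Q''_w$ can be defined as in Lemma \ref{forms}. Fix $Q_0$ as in (A).

\begin{proposition}\label{degrees}
With this notation, and for $n\gg0$,
$$H_g.C=\hgt(B),\qquad D_g.C=\sum_w\big(\mu(Q_w+nQ_0)-n\mu(Q_0)\big),\qquad\sum_wQ''_w=-\hat h\circ c .$$
In particular (the case $\Lambda=0$), $\delta(B)=\sum_w\mu(Q'_w)$.
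\end{proposition}

\begin{proof}
Let $\sB$ be the connected N\'eron model of $B$. The semi-abelian scheme carried by $C$ is an extension of $\sB$ by a split torus \cite[I.2]{FC}, which gives the first formula.

Along the arc over $k(C)[[t]]$ given by (A), $t^{\mu(Q_0)}$ generates $\sO(-D_g)$. Setting $t=0$ gives a rational section of $\sO(-D_g)|_C$. (We suppress the power needed to make $D_g$ Cartier.) Let $u$ be a parameter at $w$ and put $t=u^nt_w$. For $n\gg0$ the form $Q_w+nQ_0$ is definite. It also lies in a perfect cone containing $Q_0$, because a segment joining two rational semi-definite forms is covered by finitely many cones. By (B) and (C) the arc extends over $k[[u,t_w]]$, and there $\sO(-D_g)$ is generated by $u^{\mu(Q_w+nQ_0)}t_w^{\mu(Q_0)}$. So the rational section has order $n\mu(Q_0)-\mu(Q_w+nQ_0)$ at $w$. This gives the second formula.

Both sides of the third are quadratic forms. So it is enough to evaluate them on a $\lambda$ that is so divisible as to have, at every $w$, an integral lift $\tl$ orthogonal to $\Lambda'_w$. Then $c(\lambda)$ is a section of $\sB$. The bundle $\sP$ extends to a biextension of $\sB\times\sB$, and $\hat h(c(\lambda))$ is the degree of $(c(\lambda),c(\lambda))^*\sP$ \cite[Ch.~III]{MB1}. On the completion of $\sB\times\sB$ along its fibre at $w$, the bundle $\sP$ is pulled back from $B_0\times B_0$, and $\tau(\lambda,\lambda)$ becomes $\widetilde\tau(\tl,\tl)$. Thus $\tau(\lambda,\lambda)$ is a rational section of a bundle of degree $-\hat h(c(\lambda))$, and its order at $w$ is $Q_w(\tl)=Q''_w(\lambda)$.
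\end{proof}

\section{The exceptional locus and its contraction}\label{contraction}

Put $Y=A^P_{1,g-1}$, with its reduced structure.

\begin{proposition}\label{key}
$L_g$ is nef, and there is an $\eta>0$ such that $L_g.C\ge\eta\,H_g.C$ for every irreducible curve $C\not\subset Y$.
\end{proposition}

\begin{proof}
Up to isomorphism there are finitely many pairs $(\Lambda,\sigma)$. For each, fix a basis of $\Lambda$ and a form $q\in\sR(\Lambda)$ with $\sigma=\sigma(q)$. Choose $\eps\in(0,1]$ such that $q\ge\eps\lambda^2$ for all the basis vectors $\lambda$, and such that Proposition \ref{slope} holds for $2\le h\le g$.

After replacing a given curve $C$ by a finite cover, we are in the situation of Proposition \ref{degrees} and $B=\prod B_j$ with each $B_j$ geometrically indecomposable. Apply Lemma \ref{forms}(1) to $Q_w+nQ_0$. Since $\langle q,Q_0\rangle=\mu(Q_0)$, we get
\begin{equation}\label{local}
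\mu(Q_w+nQ_0)-n\mu(Q_0)\ \le\ \mu(Q'_w)+\langle q,Q''_w\rangle.
\end{equation}
Summing over $w$ gives
\begin{equation}\label{global}
L_g.C\ \ge\ \sum_j\big(12\hgt(B_j)-\delta(B_j)\big)+\langle q,\hat h\circ c\rangle .
\end{equation}
The $j$th term is zero if $B_j$ is an elliptic curve, and is at least $\eps\hgt(B_j)\ge0$ otherwise, by Proposition \ref{slope}. The last term is non-negative. So $L_g$ is nef, and $L_g.C\ge\eps\hgt(B_j)$ whenever $\dim B_j\ge2$.

Now let $C\not\subset Y$, and let $E=B_j$ be an elliptic curve with $\hgt(E)>0$. If $c$ had zero component in $E$, then $E$ would split off from the quintuple and $C$ would lie in $Y$. So there is a basis vector $\lambda$ such that the component $P$ of $c(\lambda)$ in $E$ is non-zero. At a place of bad reduction, let the fibre of $E$ have $m_w$ components and let $P$ meet the one numbered $i_w$, where $0\le i_w<m_w$. The height formula \cite[Theorem~8.6]{Sh} reads
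$$\hat h(P)+\sum_w\frac{i_w(m_w-i_w)}{m_w}=2\hgt(E)+2(P.O),$$
where $P.O\ge0$ is the intersection number with the zero section. At such a place $E$ contributes an orthogonal summand $\Z e$ to $\Lambda'_w$, with $Q_w(e)=m_w$, and by (C) there is a lift $\tl$ with $Q_w(e,\tl)=i_w$. So Lemma \ref{forms}(2) lowers the right side of (\ref{local}) by $\eps\,i_w(m_w-i_w)/m_w$. Since also $\langle q,\hat h\circ c\rangle\ge\eps\hat h(c(\lambda))\ge\eps\hat h(P)$, the improved form of (\ref{global}) gives $L_g.C\ge2\eps\hgt(E)$.

Thus $L_g.C\ge\eps\hgt(B_j)$ for every $j$. As $H_g.C=\sum\hgt(B_j)$, we can take $\eta=\eps/g$.
\end{proof}

To glue sections on $Y$ we need to know the fibres of the product morphism.

\begin{lemma}\label{cancel}
If $(e,y)$ and $(e',y')$ are distinct geometric points of $A_1^P\times A_{g-1}^P$ with $e\times y=e'\times y'$, then $y=e'\times z$ and $y'=e\times z$ for some $z\in A_{g-2}^P$.
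\end{lemma}

\begin{proof}
A $1$-dimensional summand of $(\Lambda,B,c,\tau,\sigma)$ is of one of two kinds. Either it is an elliptic factor of $B$ in which $c$ has zero component, or it comes from a splitting $\Lambda=\Z\lambda\oplus\Lambda_1$, orthogonal for all forms in $\sigma$, with $c(\lambda)=0$ and $\tau(\lambda,\Lambda_1)=1$. In both cases it determines its complement. The decomposition into orthogonal indecomposable summands is unique for ppavs and for definite lattices. So each of two distinct $1$-dimensional summands is a summand of the complement of the other, and we take $z$ to be their common complement.
\end{proof}

\begin{theorem}\label{main}
Parts \textup{(1)} and \textup{(2)} of Theorem \ref{intro} hold. In the cases of \textup{(2)}, $\phi_g$ induces a finite universal homeomorphism $\nu:V_{g-1}\to W$, which is an isomorphism if $\ch k=0$ or $g=2$.
\end{theorem}

\begin{proof}
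\emph{The exceptional locus.} The curves $A_1^P\times\{y\}$ cover $Y$ and $L_g$ is trivial on them, so $Y\subset\Exc(L_g)$. Conversely, let $Z\not\subset Y$ be a subvariety of dimension $d\ge1$. Let $A$ be a small positive multiple of an ample class $L_g+aH_g$. By Proposition \ref{key} we can arrange that $(L_g-A).C\ge0$ for all curves $C\not\subset Y$. A general complete intersection curve in $Z$ has no component in $Y$. So $(L_g-A).N_1\cdots N_{d-1}.Z\ge0$ for all ample classes $N_i$, and by continuity for all nef ones. Therefore
$$L_g^d.Z\ \ge\ L_g^{d-1}.A.Z\ \ge\ \cdots\ \ge\ A^d.Z\ >\ 0 .$$
This proves (1), and shows that $L_g$ is big.

\smallskip
\emph{Semi-ampleness in characteristic $0$.} The stack $\sA_g^P$ has toric singularities and $\Q$-Cartier canonical class $(g+1)H_g-D_g$. So this class is $K+\Delta$ for a klt pair $(A_g^P,\Delta)$, where $\Delta$ accounts for the branching of $\sA_g^P\to A_g^P$. If $g\le11$ then $2L_g-(K+\Delta)=L_g+(11-g)H_g$ is nef and big, and so the nef class $L_g$ is semi-ample by the base point free theorem \cite[Theorem~3.3]{KM}.

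\smallskip
\emph{Semi-ampleness in characteristic $p$.} By Keel's theorem \cite{Ke}, a nef class is semi-ample if its restriction to its reduced exceptional locus is so. By induction on $g$, the pullback of $mL_g$ to $A_1^P\times A_{g-1}^P$ is generated by its sections for some $m>0$. It is therefore enough to show that each such section $s$ has a power that descends to $Y$.

The two maps sending $(e,e',z)\in A_1^P\times A_1^P\times A_{g-2}^P$ to $(e,e'\times z)$ and to $(e',e\times z)$ have the same composite to $Y$. So the two pullbacks of $s$ are sections of one line bundle. This bundle is trivial on each $A_1^P\times A_1^P\times\{z\}$, and the sections agree where $e=e'$, so they are equal. By Lemma \ref{cancel}, $s$ is then constant on the geometric fibres of $A_1^P\times A_{g-1}^P\to Y$. This morphism is finite, since $aH_g-D_g$ pulls back to an ample class for $a\gg0$. Hence, locally on $Y$, the morphism $\Spec\sO_Y[s]\to Y$ is a finite universal homeomorphism, and so $s^{p^n}\in\sO_Y$ for $n\gg0$.

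\smallskip
\emph{The contraction.} Being semi-ample and big, $L_g$ defines a birational morphism $\phi_g$, with connected fibres, onto a normal projective variety $V_g$. It contracts exactly the curves on which $L_g$ has degree zero. Such a curve lies in $Y$, and so is the image of a curve in $\mathbb P^1\times A_{g-1}^P$. The latter is numerically a non-negative combination of $\mathbb P^1\times\{y\}$ and $\{e\}\times C'$, where $L_{g-1}.C'=0$. By induction both have image in $R_1$. This completes the proof of (2).

\smallskip
\emph{The image of $Y$.} The pullback of $L_g$ to $A_1^P\times A_{g-1}^P$ is that of $L_{g-1}$. So $A_1^P\times A_{g-1}^P\to V_g$ is the composite of $(e,y)\mapsto\phi_{g-1}(y)$ and a finite morphism $V_{g-1}\to V_g$ with image $\phi_g(Y)$. By Lemma \ref{cancel}, $e\times y\mapsto\phi_{g-1}(y)$ is a well defined map on the points of $Y$. It is constant on each curve contracted by $\phi_g$, as one sees by lifting the curve. Any two points in a fibre of $\phi_g$ are joined by a chain of such curves, so $V_{g-1}\to V_g$ is injective. As $V_{g-1}$ is normal, this gives a finite bijective morphism $\nu:V_{g-1}\to W$. In characteristic zero it is birational, and hence an isomorphism. If $g=2$ then both varieties are points.
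\end{proof}

\section{The image in positive characteristic}\label{inseparability}

Let $\ch k=p>0$ and $h=g-1\ge2$.

\begin{proposition}\label{separable}
If $p\ge5$ then $\nu$ is an isomorphism. If $p=3$ then $\nu$ is the Frobenius morphism, so that $W\cong V_h$ because $V_h$ is defined over $\F_3$. If $p=2$ then $W\not\cong V_h$.
\end{proposition}

We shall reduce this to a question about elliptic curves. Let $\sE\to\sA_1^P$ be the universal semi-abelian scheme and $\hE$ its completion along the zero section. Put $\Lambda=\Z^h$, and let $\Gamma=\operatorname{Sym}^2\Lambda$ be the lattice of $\Z$-valued quadratic forms on $\Lambda^\vee$. Each $T\in\Gamma$ gives a line bundle $\sP_T$ on $\sE^h=\operatorname{Hom}(\Lambda,\sE)$, rigidified along the zero section: it is additive in $T$, and $\sP_{\lambda\lambda'}=(\lambda,\lambda')^*\sP$. Let $\Gamma'$ be the subgroup of those $T$ for which $\sP_T$ is trivial on $\hE^h$.

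\begin{lemma}\label{lattice}
$\Gamma'=\Gamma$ if $p\ge5$, $\Gamma'=3\Gamma$ if $p=3$, and $8\Gamma\subsetneq\Gamma'\subsetneq4\Gamma$ if $p=2$.
\end{lemma}

\begin{proof}
Let $\sN=\sO_\sE(0)\otimes H_1$ be the rigidified bundle of the zero section. Then
$$\sP_{\lambda\lambda'}=(\lambda+\lambda')^*\sN\otimes\lambda^*\sN^{-1}\otimes(\lambda')^*\sN^{-1}\qquad\text{and}\qquad\sP_{\lambda^2}=\lambda^*\sN^2.$$
The division polynomial $\psi_n$ is a section of $\sN^{n^2-1}$ with value $\pm n$ on the zero section. Taking $n=2$ shows that $3\Gamma\subset\Gamma'$ if $p\ne2$. Taking $n=3$ shows that $\Gamma'$ contains $8\Gamma$ and every $4\lambda^2$ if $p\ne3$. This settles $p\ge5$.

For $p=3$ or $2$, the supersingular curve has a group of automorphisms of order $m=3$ or $8$ respectively, acting trivially on its tangent line. A Laurent series at the origin that is invariant under this group has order divisible by $m$. So $\sN^d$ can be trivial on $\hE$ only if $m$ divides $d$. Each $v\in\Lambda^\vee$ gives a map $\sE\to\sE^h$ under which $\sP_T$ pulls back to $\sN^{2T(v)}$. Hence $\Gamma'\subset3\Gamma$ if $p=3$, and $\Gamma'\subset4\Gamma$ if $p=2$.

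It remains to show that $\sP^4$ is not trivial on $\hE^2$ when $p=2$. Use the general Weierstrass equation $y^2+a_1xy+a_3y=x^3+\cdots$ and the parameter $z=x/y$. Functions on $\hE$ are the power series in $z$ that are invariant under changes of Weierstrass coordinates; one such change is the inversion $z\mapsto z+a_1z^2+\cdots$. These changes multiply the generator $z^{-1}$ of $\sN$ by $1+O(z)$, so
$$z^8\psi_3=z^8(x^4+a_1^2x^3+\cdots)=1+a_1^2z^2+\cdots$$
is invariant modulo $z^8$.

We claim that a function $f$ on $\hE$ has no term in $z$ or $z^2$. Suppose that a series is invariant modulo $z^8$ and has leading term $bz^j$ with $j\le6$. Then $b$ is a modular form of weight $j$, so a multiple of $a_1^j$, because the ring of modular forms is $k[a_1,\Delta]$ with $\Delta$ the discriminant \cite{De}. Inversion shows that $j$ is even. So if $f-f(0)$ had order $2$, then $z^8\psi_3$ would be congruent modulo $z^7$ to an element of $k[f]$. But on the supersingular curve $y^2+y=x^3$ the series $f$ is constant modulo $z^8$, while $z^8\psi_3=z^8(x^4+x)\equiv1+z^6$. This proves the claim.

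Suppose that $\sP^4$ has a trivialization, with value $1$ at the origin. Divide it by the fourth power of the generator of $\sP$ induced by $z^{-1}$, to get a series $U(z_1,z_2)$ that is invariant modulo terms of degree $4$. The series $U(z,0)$ and $U(0,z)$ are functions on $\hE$, so $U$ has no term in $z_i$ or $z_i^2$. It has none in $z_1z_2$ either, because inversion changes that monomial by $a_1z_1z_2(z_1+z_2)$ in degree $3$. However, on the diagonal $\sP^4=\sN^8$, so $U(z,z)\equiv fz^8\psi_3$ modulo $z^4$ for some function $f$ with $f(0)=1$. The right side contains the term $a_1^2z^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{separable}]
Let $K'\subset K$ be the function fields of $W$ and $V_h$. By Theorem \ref{main}, $K'\supset K^{p^n}$ for some $n$. A perfect cone $\sigma$ of maximal dimension for $\Lambda$ defines a point $y_0\in A_h^P$ with no $1$-dimensional summand. So $\phi_h$ is an isomorphism near $y_0$, and $A_1^P\times\{y_0\}$ is a whole fibre of $\phi_g$, say over $v_0$.

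By the theorem on formal functions, $\widehat\sO_{V_g,v_0}$ is the ring of functions on the completion of $\sA_g^P$ along this fibre. The fibre is the closure of the zero section in the stratum of $\sigma$, so these functions are the Fourier--Jacobi series \cite[IV.5, V.1]{FC}
$$\sum_{T\in\Gamma\cap\sigma^\vee}\varphi_TX^T,\qquad\varphi_T\in H^0(\hE^h,\sP_T),$$
that are invariant under the finite group $G=\Aut(\Lambda,\sigma)/\{\pm1\}$. (At the cusp of $\sA_1^P$ this is the toric chart of $\R_{\ge0}\times\sigma$, since Tate's uniformization identifies $\hE$ with $\widehat{\mathbb G}_m$ and trivializes $\sP$. The element $-1$ acts trivially, being an automorphism of every elliptic curve.) The restriction map to $\widehat\sO_{A_h^P,y_0}=k[[\Gamma\cap\sigma^\vee]]^G$ replaces each $\varphi_T$ by the constant $\varphi_T(0)$. This constant can be non-zero exactly when $T\in\Gamma'$.

Choose $Q$ in the interior of $\sigma$ such that $\langle\cdot,Q\rangle$ is injective on $\Gamma$, and use it to order $\Gamma$. The least exponent of a series then defines a valuation on $K$. The conditions that $T$ be interior to $\sigma^\vee$ and that $\langle T,Q\rangle<\langle\gamma T,Q\rangle$ for $1\ne\gamma\in G$ define a non-empty open cone. Summing over $G$, and using the density of $\sO_{V_g,v_0}$ in its completion, we see that every $T\in\Gamma'$ in this cone is the value of an element of $K'$. So $K'$ has value group $\Gamma'$, and likewise $K$ has value group $\Gamma$.

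Put $d=\dim V_h=\operatorname{rank}\Gamma$. The index of value groups is at most the degree of a field extension, and for $K/K^{p^n}$ both equal $p^{nd}$. So they are equal for $K/F$ whenever $K^{p^n}\subset F\subset K$. In particular $\deg\nu=[\Gamma:\Gamma']$, and we apply Lemma \ref{lattice}.

If $p\ge5$ then $\deg\nu=1$. If $p=3$ then $K'$, $K^3$ and their compositum consist of quotients of series with exponents in $3\Gamma$. All three have value group $3\Gamma$, so they coincide. Since $W$ is normal, $\nu$ is then the Frobenius morphism.

If $p=2$ then $\deg\nu$ is a power of $2$ strictly between $4^d$ and $8^d$, and so is not the $d$th power of a rational number. Now $A_h^P$ has Picard number $2$ over every field \cite[\S1]{SB1} (we use this nowhere else), so $V_h$ has Picard number $1$. The degree of any finite endomorphism of $V_h$ is therefore a $d$th power, and so $W\not\cong V_h$.
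\end{proof}

\end{document}
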